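\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,centering]{geometry}
\usepackage{lmodern,mathrsfs,amsmath,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label={\upshape(\arabic*)},leftmargin=*}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbf P}
\newcommand{\FF}{\mathbf F}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\QZ}{\mathbf Q/\mathbf Z}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Gm}{\mathbf G_{\mathrm m}}
\newcommand{\DD}{\mathscr D}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
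\DeclareMathOperator{\Nm}{Nm}

\title{Brauer groups of cubic surfaces with a triangle at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a closed formula for the full Brauer group of the generalised Markoff surface $ax^2+by^2+cz^2-xyz=m$ over every field of characteristic zero. More generally, we compute the Brauer group of the complement of a triangle in a smooth cubic surface, and we determine exactly which groups occur over each number field. Over $\QQ$ there are $33$ groups modulo constants, and the largest have order $48$.
\end{abstract}

\maketitle

\section{Introduction}

The Markoff surface
\[
x^2+y^2+z^2-xyz=m
\]
is the complement of three lines in a cubic surface. Its Brauer group explains some of the failures of the integral Hasse principle found by Ghosh and Sarnak \cite{GS22}.

Let $k$ have characteristic zero. Borrowing a name from \cite{CPS26}, we call $U=X\setminus\DD$ a \emph{triangle surface} if $X\subset\PP^3_k$ is a smooth cubic surface and $\DD$ is a plane section which over $\kbar$ consists of three nonconcurrent lines. We call $U$ \emph{split} if each of these lines is defined over $k$. The split triangle surfaces are the smooth surfaces
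\begin{equation}\label{eq:split}
ax^2+by^2+cz^2+a'x+b'y+c'z-xyz=m,\qquad abc\ne0.
\end{equation}
Among them are the generalised Markoff surfaces
\[
U_m:\quad ax^2+by^2+cz^2-xyz=m,\qquad abc\neq0,\quad m\ne0,4abc.
\]
Our objects are the groups
\[
A=\Br_1(U)/\Br_0(U)\ \subset\ B=\Br(U)/\Br_0(U).
\]
The transcendental part $B/A$ embeds in $\QZ$. We write it as $\ZZ/N$, where $N$ is a supernatural number. Over a number field, $N$ is finite.

Colliot-Th\'el\`ene, Wei and Xu \cite{CTWX20} and Loughran and Mitankin \cite{LM21} treated the ordinary Markoff surfaces, and Chen \cite{Chen21} and Dao \cite{Dao24} treated other subfamilies of \eqref{eq:split}. The possible groups $A$ were listed by computer in \cite[Proposition~2.5]{LM21} for split triangles, and by Alfaraj \cite{Alf25} in general. Alfaraj also determined the Galois module $\Br(\overline U)$, bounded $B$ over number fields, and found transcendental classes of orders $2$ and $3$ over $\QQ$. The closest work to ours is that of Tian and Wei \cite{TW26}. For the surfaces $U_m$ they compute $A$ and $N$, and express $B$ as a direct limit of groups built from finite Galois modules. They evaluate the extension of $B/A$ by $A$ when $k$ is a number field with a real embedding.

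Our first result removes this restriction on $k$. Put $\Delta=m-4abc$ and $M=m/(abc)$. By \cite[Theorem~1.2]{TW26}, the group $A$ is determined by the relations among the square classes of $a\Delta,b\Delta,c\Delta,m\Delta$; see also Lemma~\ref{lem:signed} below. By \cite[Theorem~5.3.1]{TW26}, an integer $n$ divides $N$ if and only if
\[
\begin{gathered}
\mu_n\subset k,\qquad
\mu_{2n}\subset k(\sqrt{a\Delta})\cap k(\sqrt{b\Delta})\cap k(\sqrt{c\Delta}),\\
\eta:=\tfrac12\bigl(\sqrt M-\sqrt{M-4}\bigr)\in
k(\sqrt{a\Delta},\sqrt{b\Delta},\sqrt{c\Delta},\sqrt{m\Delta})^{\times n}.
\end{gathered}
\]
Call $U_m$ \emph{exceptional} if $-1\notin k^{\times2}$, if $-a\Delta,-b\Delta,-c\Delta\in k^{\times2}$, and if $4+2d\in k^{\times2}$ for some $d\in k$ with $d^2=4-M$.

\begin{thm}\label{thm:markoff}
Let $k$ be any field of characteristic zero and let $U=U_m$. Write $A\simeq\ZZ/\ell\oplus A'$, where $\ell\in\{1,2,4\}$ is the exponent of $A$. Then
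\[
\Br(U_m)\simeq\Br(k)\oplus
\begin{cases}
\ZZ/N\oplus A,&U_m\text{ exceptional},\\
\ZZ/\ell N\oplus A',&\text{otherwise}.
\end{cases}
\]
\end{thm}

In particular, if $\sqrt{-1}\in k$, $N$ is even and $A\neq0$, the extension never splits.

We next allow an arbitrary triangle surface. Let $\Lambda\subset\Pic(\overline X)$ be the orthogonal complement of the three sides, and put $P=\Hom(\Lambda,\ZZ)$. The group $J=\Pic^0_{\DD/k}$ is a one-dimensional torus. Restriction of line bundles to the boundary defines the \emph{period} $\phi$, which is a $k$-point of the torus $S=\Hom(\Lambda,J)$. The following statement is proved in Theorem~\ref{thm:cycle}, for more general surfaces bounded by a cycle of rational curves.

\begin{thm}\label{thm:general}
Let $U$ be a triangle surface, and suppose that $U(k)\ne\varnothing$ or that $k$ is a number field. An integer $n\geq1$ divides $N$ if and only if $J[n]\subset J(k)$ and the Kummer class of $\phi$ in
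\[
H^1(k,S[n])\simeq H^1(k,P/nP)
\]
is the reduction of some $\alpha\in H^1(k,P)=A$. In that case, the preimage of $(B/A)[n]$ in $B$ is
\[
(A\oplus\ZZ\beta)/\langle n\beta-\alpha\rangle.
\]
This extension of $\ZZ/n$ by $A$ splits if and only if $\phi$ is an $n$-th power in $S(k)$.
\end{thm}

Every split triangle surface has a rational point, by unirationality. Over a number field, Corollary~\ref{cor:matrix} obtains $B$ from the Smith normal form of an explicit integer matrix with five rows.

Our main result says exactly which groups occur. It is an affine counterpart of Swinnerton-Dyer's list for projective cubic surfaces \cite{SD93}. Let $\zeta_N$ denote a primitive $N$-th root of unity.

\begin{thm}\label{thm:classification}
Let $k$ be a number field. A pair of abelian groups $A\subset B$ comes from a triangle surface over $k$ if and only if the following conditions hold.
\begin{enumerate}
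\item $A$ is isomorphic to one of the nine groups
\begin{equation}\label{eq:nine}
(\ZZ/2)^j\ \ (0\le j\le4),\quad \ZZ/4,\quad \ZZ/4\oplus\ZZ/2,\quad \ZZ/3,\quad(\ZZ/3)^2.
\end{equation}
\item $B/A$ is cyclic of a finite order $N$ with $\zeta_N+\zeta_N^{-1}\in k$.
\item If $A\simeq(\ZZ/2)^4$ or $A\simeq(\ZZ/3)^2$, then $\zeta_N\in k$.
\end{enumerate}
The pair comes from a surface \eqref{eq:split} if and only if, in addition, $A$ is a $2$-group and $\zeta_N\in k$.
\end{thm}

Thus there is no constraint on the extension. For $k=\QQ$ we obtain the following list. By \cite{TW26}, the surfaces $U_m$ account for at most nine of its entries.

\begin{cor}\label{cor:Q}
Exactly $33$ groups occur as $\Br(U)/\Br_0(U)$ for a triangle surface $U$ over $\QQ$. They are:
\begin{enumerate}
\item the abelian groups of order dividing $32$, except $\ZZ/32$;
\item the groups $\ZZ/3\oplus C$, where $C$ is abelian of order dividing $16$ and $C\not\simeq\ZZ/16$;
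\item the abelian groups of order $9$ or $18$.
\end{enumerate}
In particular $\#B\le48$, and this bound is attained. The orders of the transcendental parts are exactly $1,2,3,4,6$.
\end{cor}

The idea of computing $\Br(U)$ from the period is due to Tian and Wei. Section~\ref{sec:descent} extends their description of $H^2(\overline U,\mu_n)$ to more general boundaries, which need not have a rational point, and Section~\ref{sec:full} extracts the extension class from it. Section~\ref{sec:lattice} studies the algebraic part by means of the root system $F_4$. Theorem~\ref{thm:markoff} is proved in Section~\ref{sec:markoff}, and Theorem~\ref{thm:classification} in Section~\ref{sec:realisation}. Section~\ref{sec:examples} contains the proof of Corollary~\ref{cor:Q} and two examples. We determine the groups, but do not write down Azumaya algebras representing their generators.

\subsection*{Notation and conventions}
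All fields have characteristic zero, and $G_k=\Gal(\kbar/k)$. The group $\Br_0(U)$ is the image of $\Br(k)$ in $\Br(U)$, and $\Br_1(U)$ is the kernel of $\Br(U)\to\Br(\overline U)$. We let $B_n\subset B$ be the preimage of $(B/A)[n]$, so that $B=\bigcup_nB_n$. For a supernatural number $N$, the symbol $\ZZ/N$ stands for the subgroup of $\QZ$ of order $N$.

\section{Geometry and descent}\label{sec:descent}

In this section and the next, $X$ is any smooth projective geometrically rational surface over $k$. We fix a reduced, geometrically connected curve $\DD\subset X$ with $r$ geometric components, and put $U=X\setminus\DD$. We make two assumptions:
\begin{enumerate}[label={\upshape(H\arabic*)}]
\item the multidegree map $\Pic(\overline X)\to\ZZ^r$ on the components of $\overline\DD$ is surjective;
\item $U(k)\ne\varnothing$, or $k$ is a number field.
\end{enumerate}
Let $\Lambda$ be the kernel of the map in (H1), and put $P=\Hom(\Lambda,\ZZ)$ and $J=\Pic^0_{\DD/k}$. The group $J(\kbar)$ consists of the line bundles of multidegree zero on $\overline\DD$ \cite[Section~9.2]{BLR90}. It is divisible, and its subgroups $J[n]$ are finite. Restriction gives the equivariant homomorphism $\phi:\Lambda\to J(\kbar)$.

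\begin{lem}\label{lem:descent}
Put $V=H^2(\overline U,\QZ(1))$. Then $\Pic(\overline U)=P$, there is an exact sequence
\begin{equation}\label{eq:V}
0\longrightarrow P\otimes\QZ\longrightarrow V\longrightarrow\Br(\overline U)\longrightarrow0,
\end{equation}
and
\[
B=\frac{V^{G_k}}{P^{G_k}\otimes\QZ},\qquad
A=\frac{(P\otimes\QZ)^{G_k}}{P^{G_k}\otimes\QZ}=H^1(k,P).
\]
\end{lem}

\begin{proof}
The lattice $\Pic(\overline X)$ is unimodular. Dualising (H1) shows that the boundary components are independent in it and that the quotient by their span is $P$. Hence $\kbar[U]^\times=\kbar^\times$ and $\Pic(\overline U)=P$. The Kummer sequences give \eqref{eq:V} and $H^1(\overline U,\QZ(1))=0$. The Hochschild--Serre spectral sequence then gives the exact sequence
\[
\Br(k)\to H^2(U,\QZ(1))\to V^{G_k}\to H^3(k,\QZ(1))\to H^3(U,\QZ(1)).
\]
The last arrow is injective by (H2): a rational point provides a retraction, and over a number field the source is $H^3(k,\kbar^\times)=0$.

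Now $\Br(U)$ is the quotient of $H^2(U,\QZ(1))$ by $\Pic(U)\otimes\QZ$. Taking norms shows that the image of $\Pic(U)$ in $P^{G_k}$ has finite index. So the image of $\Pic(U)\otimes\QZ$ in $V$ is $P^{G_k}\otimes\QZ$. This gives $B$, and $A$ is the kernel of $B\to\Br(\overline U)$. The last equality comes from $0\to P\to P\otimes\QQ\to P\otimes\QZ\to0$.
\end{proof}

Call $x\in P\otimes\QQ$ \emph{admissible} if $gx-x\in P$ for all $g\in G_k$. We then write $[x]\in A$ for the class of the cocycle $g\mapsto gx-x$. Every element of $A$ has this form, and $[x]=0$ exactly when $x\in P+P^{G_k}\otimes\QQ$.

For $n\ge1$, consider the finitely generated Galois module
\[
\Pi_n=\{(\lambda,t)\in\Lambda\times J(\kbar):t^n=\phi(\lambda)\}.
\]
It is an extension of $\Lambda$ by $J[n]$. Its quotient $T_n=\Pi_n/\{(n\lambda,\phi(\lambda)):\lambda\in\Lambda\}$ is an extension of $\Lambda/n\Lambda$ by $J[n]$. For the surfaces $U_m$, the module $T_n$ and the isomorphism \eqref{eq:dual} below appear in \cite[Section~5.2]{TW26}, with a proof that uses a rational vertex of the triangle.

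\begin{lem}\label{lem:Pi}
The preimage of $\Br(\overline U)[n]$ in $V$ is isomorphic to $\Hom(\Pi_n,\QZ)$ as a Galois module, by an isomorphism which is the identity on $P\otimes\QZ=\Hom(\Lambda,\QZ)$.
\end{lem}

\begin{proof}
Let $i:\DD\to X$ and $j:U\to X$ be the inclusions. The sheaf $j_!\mu_n$ is the kernel of the surjection $\mu_n\to i_*\mu_n$. By the Kummer sequences on $X$ and $\DD$, it is resolved by the complex
\[
\mathcal C^\bullet=[\Gm\longrightarrow\Gm\oplus i_*\Gm\longrightarrow i_*\Gm]
\]
in degrees $0,1,2$, with differentials $f\mapsto(f^n,f|_\DD)$ and $(f,f')\mapsto f|_\DD\,f'^{-n}$. We get an equivariant spectral sequence
\[
E_1^{p,q}=H^q(\overline X,\mathcal C^p)\ \Longrightarrow\ H^{p+q}_c(\overline U,\mu_n).
\]
Its row $q=0$ is exact, since the units on $\overline X$ and on $\overline\DD$ are the constants. Also $E_1^{0,2}=\Br(\overline X)=0$. Hence $H^2_c(\overline U,\mu_n)=E_2^{1,1}$ is the middle cohomology of
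\[
\Pic(\overline X)\longrightarrow\Pic(\overline X)\oplus\Pic(\overline\DD)\longrightarrow\Pic(\overline\DD).
\]
This complex contains $\Lambda\to\Lambda\oplus J(\kbar)\to J(\kbar)$. By (H1), the quotient is the acyclic complex $\ZZ^r\to\ZZ^r\oplus\ZZ^r\to\ZZ^r$. Thus $H^2_c(\overline U,\mu_n)\simeq T_n$. Projecting $\mathcal C^\bullet$ onto the Kummer complex of $X$ shows that, with a suitable choice of sign, the map to $H^2(\overline X,\mu_n)=\Pic(\overline X)/n$ sends $(\lambda,t)$ to $\lambda$.

Poincar\'e duality now gives
\begin{equation}\label{eq:dual}
H^2(\overline U,\mu_n)\simeq\Hom(T_n,\ZZ/n).
\end{equation}
Restriction from $\overline X$ to $\overline U$ is dual to the map just described. Hence the inclusion $P/nP\to H^2(\overline U,\mu_n)$ is dual to $T_n\to\Lambda/n\Lambda$. Push out both sides of \eqref{eq:dual} along $\frac1n:P/nP\to P\otimes\QZ$. On the left we obtain the preimage of $\Br(\overline U)[n]$ in $V$, and on the right $\Hom(\Pi_n,\QZ)$.
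\end{proof}

\section{The full affine Brauer group}\label{sec:full}

\subsection{A formula by coinvariants}

\begin{prop}\label{prop:coinvariants}
The group $B_n$ is the Pontryagin dual of the torsion subgroup of the group of coinvariants $(\Pi_n)_{G_k}$.
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:descent} and \ref{lem:Pi}, $B_n$ is the quotient of $\Hom((\Pi_n)_{G_k},\QZ)$ by $P^{G_k}\otimes\QZ$. Since $J[n]$ is finite, $P^{G_k}=\Hom((\Pi_n)_{G_k},\ZZ)$. So $P^{G_k}\otimes\QZ$ is the group of characters that vanish on the torsion subgroup.
\end{proof}

\subsection{Cycles of rational curves}

Assume from now on that $\overline\DD$ is a cycle of rational curves. An orientation of the cycle identifies $J(\kbar)$ with $\kbar^\times$, and the opposite orientation gives the inverse identification \cite[Lemma~2.1]{GHK15}. Let $\epsilon:G_k\to\{\pm1\}$ describe the action on orientations. Then $G_k$ acts on $J(\kbar)$ and on $S(\kbar)=\Hom(\Lambda,\kbar^\times)$ by
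\[
g*t=g(t)^{\epsilon(g)},\qquad({}^g\psi)(\lambda)=g*\psi(g^{-1}\lambda).
\]
For $t\in\kbar^\times$ and $p\in P$, let $t^p\in S(\kbar)$ be the point $\lambda\mapsto t^{p(\lambda)}$. By Lemma~\ref{lem:Pi}, $\Br(\overline U)[n]\simeq\Hom(J[n],\QZ)$ is cyclic of order $n$. Hence $B/A\simeq\ZZ/N$ for a supernatural number $N$.

\begin{thm}\label{thm:cycle}
Let $n\ge1$, let $\zeta$ generate $J[n]$, and choose $\psi\in S(\kbar)$ with $\psi^n=\phi$. Then $n\mid N$ if and only if $\zeta\in J(k)$ and there is an admissible $x$ such that
\begin{equation}\label{eq:criterion}
{}^g\psi/\psi=\zeta^{gx-x}\qquad\text{for all }g\in G_k.
\end{equation}
In that case $B_n=(A\oplus\ZZ\beta)/\langle n\beta-[x]\rangle$, and $A$ is a direct summand of $B_n$ if and only if $\phi\in S(k)^n$.
\end{thm}

Adding an element of $P$ to $x$ changes the right side of \eqref{eq:criterion} by an arbitrary coboundary of $S[n]$. So the condition is the one in Theorem~\ref{thm:general}. We check (H1) for triangle surfaces in Section~\ref{sec:lattice}.

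\begin{proof}
Define a character $f$ of $\Pi_n$ by $f(\lambda,t)=j/n$ when $\psi(\lambda)/t=\zeta^j$. Its restriction to $J[n]$ is faithful, and so generates $\Br(\overline U)[n]$. By Lemmas~\ref{lem:descent} and \ref{lem:Pi}, we have $n\mid N$ exactly when $f|_{J[n]}$ extends to an invariant character of $\Pi_n$. This forces $\zeta\in J(k)$, which we now assume.

Write ${}^g\psi/\psi=\zeta^{c_g}$ with $c_g\in P/nP$. Since $g$ fixes $\zeta$, we have $(gf)(\lambda,t)=j/n$ when ${}^g\psi(\lambda)/t=\zeta^j$. Therefore
\begin{equation}\label{eq:gf}
gf-f=c_g/n\quad\text{in }P\otimes\QZ.
\end{equation}
The extensions of $f|_{J[n]}$ to $\Pi_n$ are the characters $f-x/n$ with $x\in P\otimes\QQ$. Such a character is invariant if and only if each $gx-x$ lies in $P$ and reduces to $c_g$. This is \eqref{eq:criterion}. The class $\beta$ of $x/n-f$ then generates $B_n/A\simeq\ZZ/n$, and $n\beta=[x]$ because $nf=0$.

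The extension splits exactly when $[x]\in nA$. If so, $x=nx'+p+x_0$ with $x'$ admissible, $p\in P$ and $x_0$ invariant. Then $\psi\zeta^{-p}$ is an $n$-th root of $\phi$ in $S(k)$. Conversely, if $\psi$ can be chosen in $S(k)$, we may take $x=0$.
\end{proof}

\begin{cor}\label{cor:matrix}
Let $k$ be a number field and let $L$ be the splitting field of $\Lambda$ and $J$. Let $n$ be the largest divisor of $\#J(k)_{\mathrm{tors}}$ with $\phi(\Lambda)\subset L^{\times n}$. Then $N\mid n$. Choose $\psi\in S(L)$ with $\psi^n=\phi$, and write ${}^g\psi/\psi=\zeta^{c_g}$ with $\zeta$ a generator of $J[n]$. Then $B$ is dual to the torsion subgroup of
\[
(\Lambda\oplus\ZZ/n)\big/\bigl\langle(g^{-1}\lambda-\lambda,\ c_g(\lambda))\bigr\rangle,
\]
where $\lambda$ runs over a basis of $\Lambda$ and $g$ over generators of $\Gal(L/k)$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:cycle} to a divisor $n'$ of $N$. Then $n'\mid\#J(k)_{\mathrm{tors}}$. The right side of \eqref{eq:criterion} is trivial for $g\in G_L$, so $\phi(\Lambda)\subset L^{\times n'}$. These two conditions are preserved by least common multiples, whence $N\mid n$ and $B=B_n$. Identify $\Pi_n$ with $\Lambda\oplus\ZZ/n$ by sending $(\lambda,t)$ to $(\lambda,j)$ when $f(\lambda,t)=j/n$. By \eqref{eq:gf}, $g^{-1}(\lambda,j)=(g^{-1}\lambda,j+c_g(\lambda))$. Now apply Proposition~\ref{prop:coinvariants}.
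\end{proof}

\section{The Picard lattice and the algebraic part}\label{sec:lattice}

\subsection{The geometric configuration}

Let $I$ be the lattice with orthogonal basis $H,E_1,\dots,E_6$, where $H^2=1$ and $E_i^2=-1$. Put $D_j=H-E_{2j-1}-E_{2j}$ for $j=1,2,3$. A \emph{marking} of a triangle surface is an isometry $I\to\Pic(\overline X)$ taking $D_1,D_2,D_3$ to the classes of the sides. Markings exist because $W(E_6)$ is transitive on the $45$ tritangent planes. Since $E_{2i}\cdot D_j=\delta_{ij}$, condition (H1) holds. Put
\[
e_j=E_{2j-1}-E_{2j}\ \ (j\le3),\qquad e_4=2H-\sum_iE_i,\qquad
h=H-E_2-E_4-E_6.
\]
The $e_j$ are orthogonal of square $-2$, we have $2h=\sum_je_j$, and $e_1,e_2,e_3,h$ is a basis of $\Lambda$. We identify $\Lambda\otimes\QQ$ and its dual with $\QQ^4$, using the basis $(e_j)$ and the standard dot product. Then
\[
\Lambda=\ZZ^4+\ZZ h,\qquad P=\{x\in\ZZ^4:x_1+x_2+x_3+x_4\text{ is even}\}.
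\]
These are the root and coroot lattices of $F_4$. The short roots are $\pm e_j$ and $\frac12(\pm1,\pm1,\pm1,\pm1)$, that is, the classes of square $-2$ in $\Lambda$. The long roots are $\pm e_i\pm e_j$ for $i\neq j$.

Let $W$ be the group of isometries of $I$ preserving $\{D_1,D_2,D_3\}$. Its order is $51840/45=1152$. It contains the reflections in the short roots, which fix the $D_j$. It also contains a subgroup $\mathfrak S_3$ permuting the pairs $(E_{2j-1},E_{2j})$, which permutes $e_1,e_2,e_3$ and $D_1,D_2,D_3$ in the same way. On $\Lambda$ these elements generate $W(F_4)$, also of order $1152$. Thus $W=W(F_4)$.

Let $W_0\subset W$ be the subgroup, of order $192$, fixing each $D_j$. Let $\sgn:W\to\{\pm1\}$ be the sign of the permutation of the $D_j$. A marked triangle surface gives a homomorphism $\rho:G_k\to W$ with $\epsilon=\sgn\circ\rho$. Short reflections act trivially on $P/2\Lambda\simeq(\ZZ/2)^2$, and $\mathfrak S_3$ acts faithfully on it. So $W_0$ is also the kernel of the action on $P/2\Lambda$.

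Finally, let $\sigma\in W_0$ be the product of the reflections in $e_4$ and $h$. It is a rotation of order $3$ in the plane of $e_4$ and $h$. It commutes with $\mathfrak S_3$ and fixes the root $e_1-e_2$.

\subsection{Computation of the algebraic part}

Suppose first that $G\subset W$ consists of signed permutations of the $e_j$. Call an index $j$ \emph{twisted} if $ge_j=-e_j$ for some $g\in G$. For $\Sigma\subset\{1,2,3,4\}$ put $x_\Sigma=\frac12\sum_{j\in\Sigma}e_j$. Let $R$ be the group, under symmetric difference, of the $G$-stable sets $\Sigma$ of twisted indices for which $x_\Sigma$ is admissible. Admissibility means here that every $gx_\Sigma$ has an even number of negative coordinates. In particular, $R$ contains no singleton. Put $\kappa=[e_1]=\dots=[e_4]$. The next lemma follows the proof of \cite[Theorem~4.2.1]{TW26}, which treats diagonal groups.

\begin{lem}\label{lem:signed}
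The map $\Sigma\mapsto[x_\Sigma]$ induces an isomorphism $R\simeq H^1(G,P)/\langle\kappa\rangle$. We have $2\kappa=0$ and $2[x_\Sigma]=\#\Sigma\cdot\kappa$. Moreover, $\kappa=0$ if and only if $(\ZZ^4)^G\not\subset P$.
\end{lem}

\begin{proof}
Take the cohomology of $0\to P\to\ZZ^4\to\ZZ/2\to0$. The connecting image of $1$ is $\kappa$. By Shapiro's lemma, $\Sigma\mapsto(g\mapsto gx_\Sigma-x_\Sigma)$ identifies the $G$-stable sets of twisted indices with $H^1(G,\ZZ^4)$. Such a class dies in $\Hom(G,\ZZ/2)$ exactly when $x_\Sigma$ is admissible. The remaining assertions are immediate.
\end{proof}

For an arbitrary subgroup $G\subset W$ and a prime $p$, we use the standard formula
\begin{equation}\label{eq:ptorsion}
H^1(G,P)[p]=(P/pP)^G\big/(P^G/pP^G).
\end{equation}

\begin{lem}\label{lem:three}
If $G$ fixes a root, then $H^1(G,P)[3]=0$. Otherwise $(P/3P)^G$ is a totally isotropic subspace of $P/3P=\FF_3^4$.
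\end{lem}

\begin{proof}
The nonisotropic vectors of $\FF_3^4$ are those with $1$, $2$ or $4$ nonzero coordinates. Reduction maps the $48$ coroots $\pm2e_j$, $\pm e_i\pm e_j$, $(\pm1,\pm1,\pm1,\pm1)$ bijectively onto them. So an invariant nonisotropic vector lifts to an invariant coroot, which proves the second assertion. If $G$ fixes a root, then $(P/3P)^G$ contains a nonisotropic vector $v$. For isotropic $v'$, at least one of $v'\pm v$ is nonisotropic. Hence $(P/3P)^G$ is spanned by reductions of invariant coroots, and \eqref{eq:ptorsion} applies.
\end{proof}

The list in the next proposition is known from the computer calculations of \cite{LM21,Alf25}. We give a direct proof, which also yields the information on $\sgn$ that we need.

\begin{prop}\label{prop:nine}
For $G\subset W$, the group $H^1(G,P)$ is one of the groups \eqref{eq:nine}. If it is $(\ZZ/2)^4$ or $(\ZZ/3)^2$, then $\sgn(G)=1$. If $G\subset W_0$, it is a $2$-group.
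\end{prop}

\begin{proof}
A cocycle lifts $G$ to a finite subgroup of the affine Weyl group $P\rtimes W$. This subgroup fixes a point of $P\otimes\mathbf R$, and hence the vertices of the facet containing that point \cite[V, \S3.3]{Bou68}. So every class is of the form $[x]$ with $x$ a vertex of an alcove. The highest root of $F_4$ has coefficients $2,3,4,2$, so $x$ has order at most $4$ modulo $P$. It follows that $H^1(G,P)$ is a $2$-group or is killed by $3$.

If it is killed by $3$, its rank is at most $2$ by Lemma~\ref{lem:three}. If the rank is $2$, then $G$ acts trivially on a maximal isotropic plane of $\FF_3^4$, and by duality on the quotient. As $G$ acts faithfully on the coroots, it embeds in $\mathrm{GL}_4(\FF_3)$. Hence $G$ is a $3$-group, and $\sgn(G)=1$.

Suppose that $H^1(G,P)$ is a $2$-group. We show that it embeds in $(\ZZ/2)^4$ or in $\ZZ/4\oplus\ZZ/2$. The signed permutations have index $3$ in $W$. After restricting to a Sylow $2$-subgroup and conjugating, we may therefore apply Lemma~\ref{lem:signed}. If the group is killed by $2$, its rank is at most $4$ by \eqref{eq:ptorsion}. Otherwise $\kappa\ne0$ and half of the elements of $R$ are triples. Three distinct triples sum to a singleton, so $\#R\le4$. The group is then $\ZZ/4$ or $\ZZ/4\oplus\ZZ/2$.

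If $H^1(G,P)\simeq(\ZZ/2)^4$, then $G$ acts trivially on $P/2P$ by \eqref{eq:ptorsion}. It thus acts trivially on the quotient $P/2\Lambda$, and $G\subset W_0$. Finally, $\langle\sigma\rangle$ is a Sylow $3$-subgroup of $W_0$ and fixes a root. So the last assertion follows from Lemma~\ref{lem:three}.
\end{proof}

\section{Generalised Markoff surfaces over an arbitrary field}\label{sec:markoff}

Let $U=U_m$. Let $\chi_1,\dots,\chi_4:G_k\to\ZZ/2$ be the quadratic characters of $a\Delta,b\Delta,c\Delta,m\Delta$. We use the following facts from \cite[Lemma~2.1 and Proposition~5.1.3]{TW26}. The set $U_m(k)$ is nonempty, so $\Br(U_m)\simeq\Br(k)\oplus B$. We have $J=\Gm$, and $\Lambda$ can be identified with $\ZZ^4+\ZZ h$ in such a way that
\[
ge_j=(-1)^{\chi_j(g)}e_j,\qquad
\phi(e_1)=\phi(e_2)=\phi(e_3)=-1,\qquad\phi(h)=\eta,
\]
for a suitable choice of the square roots in $\eta$. The element $s=\eta^{-1}-\eta$ satisfies $s^2=M-4$. We write $i=\sqrt{-1}$.

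\begin{lem}\label{lem:exceptional}
Suppose that $i\notin k$ and $\chi_1=\chi_2=\chi_3$ is the character of $k(i)$. Then $\phi\in S(k)^2$ if and only if $U_m$ is exceptional.
\end{lem}

\begin{proof}
Let $\psi^2=\phi$. For $j\le3$ we have $\psi(e_j)=\pm i$, so ${}^g\psi(e_j)=\psi(e_j)$. Also ${}^g\psi(h)=\tau_g\psi(h)$ with $\tau_g=\pm1$. Thus $\psi\in S(k)$ exactly when all $\tau_g$ equal $1$.

Put $h'=e_1+e_2+e_3-h$, $u=\psi(h)$ and $\iota=\psi(e_1+e_2+e_3)=\pm i$. The set $\{\pm h,\pm h'\}$ is Galois-stable. The sum of $\psi$ over it is
\[
z=(1-\iota)u+(1+\iota)u^{-1},
\]
and $g(z)$ is the sum of ${}^g\psi$ over it. Hence $g(z)=\tau_gz$. Moreover $z^2=4+2\iota s$, which is nonzero because $(4+2is)(4-2is)=4M$. So $\psi\in S(k)$ if and only if $4+2\iota s\in k^{\times2}$. As $\psi$ varies, $\iota s$ runs over both square roots of $4-M$.
\end{proof}

\begin{lem}\label{lem:maximal}
Suppose that $N$ is even, $A\ne0$ and $U_m$ is not exceptional. Let $x$ satisfy \eqref{eq:criterion} for $n=2$. Then the order of $[x]$ is the exponent $\ell$ of $A$.
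\end{lem}

\begin{proof}
Suppose first that $i\notin k$. Evaluate \eqref{eq:criterion} at $e_j$, for $j\le3$ and $g\in\ker\chi_j$. We find that $g$ fixes $\psi(e_j)=\pm i$. So $\chi_1=\chi_2=\chi_3$ is the character of $k(i)$. By Lemma~\ref{lem:exceptional} and Theorem~\ref{thm:cycle}, $[x]\ne0$. The group $R$ contains every pair in $\{1,2,3\}$ and no singleton, so it contains no triple. Hence $\ell=2$ by Lemma~\ref{lem:signed}, and we are done.

Now suppose that $i\in k$. For $j\le3$, the left side of \eqref{eq:criterion} takes the value $(-1)^{\chi_j(g)}$ at $e_j$. So $2x_j$ is an odd integer whenever $j\le3$ and $\chi_j\ne0$. The image $\Sigma\in R$ of $[x]$ therefore contains all these indices $j$. There is at least one of them, since otherwise $R=0$, $\kappa=0$ and $A=0$. Thus $[x]\ne0$, which settles the case $\ell=2$.

If $\ell=4$, then $\kappa\ne0$, so all $\chi_j$ are nonzero and $\Sigma\supset\{1,2,3\}$. Also $R$ contains a triple, so it does not contain $\{1,2,3,4\}$. Hence $\Sigma=\{1,2,3\}$ and $2[x]=\kappa\ne0$.
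\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:markoff}]
By Proposition~\ref{prop:nine}, $A$ is a $2$-group and $2A'=0$. The odd part of $B$ is thus that of $\ZZ/N$, and there is nothing to prove if $N$ is odd or $A=0$. If $U_m$ is exceptional, Lemma~\ref{lem:exceptional} and Theorem~\ref{thm:cycle} give $B_2\simeq A\oplus\ZZ/2$. Since $i\notin k$, we also have $4\nmid N$, and the claim follows.

In the remaining case, Lemma~\ref{lem:maximal} lets us write $A=\langle[x]\rangle\oplus A'$. Then $B_2=\langle\beta\rangle\oplus A'$, with $\beta$ of order $2\ell$. If $y\in B$ and $2y\in A'$, then $y\in B_2$, so $2y\in\langle\beta\rangle\cap A'=0$. Thus $A'$ injects into the $\FF_2$-vector space $B/2B$, and so $B=C\oplus A'$ for some subgroup $C$. Since $B[2]\subset B_2$, the group $C[2]$ has order $2$. The groups $C[p]$ for odd primes $p$ are cyclic too. Hence the torsion group $C$ embeds in $\QZ$, and its order is $\ell N$.
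\end{proof}

\section{Surfaces with a prescribed Brauer group}\label{sec:realisation}

In this section $k$ is a number field. A character $\epsilon:G_k\to\{\pm1\}$ defines a torus $J$, with $J(\kbar)=\kbar^\times$ and $g*t=g(t)^{\epsilon(g)}$. A continuous homomorphism $\rho:G_k\to W$ with $\sgn\circ\rho=\epsilon$ then defines the torus $S=\Hom(\Lambda,J)$.

\subsection{Prescribing the period}

Over an algebraically closed field, the next result is a case of the Torelli theory of anticanonical pairs; see \cite{Loo81,Nar82,GHK15}. We include the argument together with the descent to $k$.

\begin{prop}\label{prop:torelli}
Let $\rho$ be as above, and let $\phi\in S(k)$ satisfy $\phi(\lambda)\ne1$ for every short root $\lambda$. Then there is a marked triangle surface over $k$ with Galois action $\rho$ and period $\phi$.
\end{prop}

\begin{proof}
We first work over $\kbar$, orienting each marked triangle by $D_1\to D_2\to D_3$. On a marked surface the $E_i$ are the classes of six disjoint lines. Contracting them gives $\PP^2$ with a triangle, which we take to be the coordinate triangle, and six points
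\begin{equation}\label{eq:points}
[0:u_1:1],\ [0:u_2:1],\ [1:0:u_3],\ [1:0:u_4],\ [u_5:1:0],\ [u_6:1:0],
\end{equation}
where $u_i\in\kbar^\times$. These points are unique up to the diagonal torus of $\mathrm{PGL}_3$. In the coordinates $u$ displayed on the three sides, a divisor $\sum n_QQ$ of multidegree zero has class $\prod u(Q)^{n_Q}\in J(\kbar)$; see \cite[Lemma~5.1.2]{TW26}. The line on which the homogeneous coordinates sum to zero meets each side at $u=-1$. So the period is given by
\begin{equation}\label{eq:period}
e_j\longmapsto u_{2j-1}/u_{2j}\quad(j\le3),\qquad h\longmapsto-1/(u_2u_4u_6).
\end{equation}
Every homomorphism $\Lambda\to\kbar^\times$ has this form, and the diagonal torus acts simply transitively on the tuples $(u_i)$ which give it. Thus two marked surfaces with equal periods are isomorphic by a unique isomorphism.

For the given $\phi$, the points \eqref{eq:points} are in general position. Indeed, they are distinct because $\phi(e_j)\ne1$ for $j\le3$. A line through three of them contains one point of each side, and would give $\phi(H-E_i-E_j-E_l)=1$ for a short root. A smooth conic through all six would give $\phi(e_4)=1$. Blowing up, we obtain a marked triangle surface $(X,\DD,\mu)$ with period $\phi$. It is defined over the field $L$ cut out by $\rho$.

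For $g\in\Gal(L/k)$, the $g$-conjugate of this marked surface has period $g\circ\phi$. The marked surface $(X,\DD,\mu\circ\rho(g))$ has period $(\phi\circ\rho(g))^{\epsilon(g)}$. These agree because $\phi\in S(k)$. Hence there is a unique $g$-semilinear automorphism of $(X,\DD)$ inducing $\rho(g)$ on $I$. By uniqueness these automorphisms form a descent datum, which is effective since $X$ is projective. The anticanonical system embeds the descended surface as a cubic in $\PP^3_k$, with $\DD$ as a plane section.
\end{proof}

\subsection{Prescribing the Galois action}

Let $\alpha=[x]\in H^1(k,P)$ and $\zeta\in J(k)$. The obstruction to solving \eqref{eq:criterion} for $\psi$ is the cup product
\[
\alpha\cup\zeta=[g\mapsto\zeta^{gx-x}]\in H^1(k,S).
\]
By the projection formula,
\begin{equation}\label{eq:projection}
\alpha\cup\zeta=0\quad\text{if }\alpha|_F=0\text{ and }\zeta\in\Nm_{F/k}J(F)\text{ for some finite }F/k.
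\end{equation}
We therefore need fields with a prescribed norm. For $J=\Gm$ and abelian extensions, this problem is solved in general in \cite{FLN22}. The following direct construction works for every $\epsilon$. Choose $\delta\in\kbar^\times$ with $g\delta=\epsilon(g)\delta$ for all $g$, and put $K=k(\delta)$.

\begin{lem}\label{lem:norms}
Let $\zeta\in J(k)$ with $\zeta\ne1$.
\begin{enumerate}
\item There is a cubic field extension $F/k$ whose discriminant has character $\epsilon$. If $\epsilon$ is the character of $\sqrt{-3}$, it can be chosen with $\zeta\in\Nm_{F/k}J(F)$.
\item There are $\gamma_+,\gamma_-\in K^\times$, independent modulo $K^{\times2}$ and exchanged by every $g$ with $\epsilon(g)=-1$, such that $\zeta\in\Nm_{F/k}J(F)$ for $F=k(\sqrt{\gamma_+}+\sqrt{\gamma_-})$.
\end{enumerate}
\end{lem}

\begin{proof}
For $y\in k$ put $\theta=y+\delta$ and $\theta'=y-\delta$. Let $F=k(z)$, where $z$ has minimal polynomial $Q$ of degree at least $3$. Then $(\theta-z)/(\theta'-z)$ lies in $J(F)$ and has norm $Q(\theta)/Q(\theta')$. So it suffices to arrange that
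\begin{equation}\label{eq:Q}
Q(\theta)=\zeta Q(\theta').
\end{equation}
An element $g$ with $\epsilon(g)=-1$ exchanges $\theta$ and $\theta'$ and inverts $\zeta$. This shows that the polynomials $q(y)$ and $p(t)$ below have coefficients in $k$.

(1) Put $v=(\delta^2t^2+27)/4$. The polynomial $Z^3-vZ+v$ has discriminant $(\delta tv)^2$, and it is irreducible over $k(t)$ by Eisenstein's criterion. Hilbert's irreducibility theorem gives the first assertion. For the second, take
\[
Q=Z^3-q(y),\qquad q(y)=\frac{\theta^3-\zeta\theta'^3}{1-\zeta}.
\]
Then \eqref{eq:Q} holds, and the discriminant of $Q$ is $-27q^2$. The cubic $q(y)$ has three distinct roots, at which $\theta/\theta'$ runs over the cube roots of $\zeta$. So $Q$ is irreducible over $k(y)$, and we specialise $y$ by Hilbert's theorem.

(2) Fix $y\in k^\times$ with $\theta^2\ne\zeta\theta'^2$ and $\theta^4\ne\zeta\theta'^4$. Put
\[
p(t)=\frac{(1-\zeta)\delta^2t^2+\theta^4-\zeta\theta'^4}{2(\theta^2-\zeta\theta'^2)},\qquad
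\gamma_\pm=\frac{p\pm\delta t}2,\qquad Q=Z^4-2pZ^2+\delta^2t^2.
\]
Then \eqref{eq:Q} holds, and the roots of $Q$ are $\pm\sqrt{\gamma_+}\pm\sqrt{\gamma_-}$. We have
\[
4(\theta^2-\zeta\theta'^2)\gamma_\pm=(\delta t\pm\theta^2)^2-\zeta(\delta t\pm\theta'^2)^2.
\]
As a quadratic in $\delta t$, the right side has discriminant $4\zeta(\theta^2-\theta'^2)^2\ne0$. The two quadratics are coprime, since $\gamma_+-\gamma_-=\delta t$ and $p(0)\ne0$. They are therefore independent modulo squares in $\kbar(t)$, and $Q$ is irreducible over $\kbar(t)$. By Hilbert's theorem there is $t\in k$ for which $Q$ remains irreducible over $K$ \cite[Chapter~3]{Ser92}. This value has the required properties.
\end{proof}

\begin{prop}\label{prop:action}
Let $A$ be one of the groups \eqref{eq:nine}, let $\alpha\in A$, and let $\zeta\in J(k)$ have finite order $N$. Assume $\epsilon=1$ if $A$ is $(\ZZ/2)^4$ or $(\ZZ/3)^2$. Then there are a homomorphism $\rho:G_k\to W$ with $\sgn\circ\rho=\epsilon$ and an isomorphism $A\simeq H^1(k,P)$ under which $\alpha\cup\zeta=0$. If $\epsilon=1$ and $A$ is a $2$-group, $\rho$ can be chosen with image in $W_0$.
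\end{prop}

\begin{proof}
Since $\alpha\cup1=0$, a solution for $\zeta=-1$ also serves for $\zeta=1$. So assume $\zeta\ne1$.

\smallskip\noindent\emph{The $2$-groups.}
Take $\gamma_\pm$ and $F$ from Lemma~\ref{lem:norms}(2), and put $\nu=\gamma_+\gamma_-\in k^\times$. Then $\sqrt\nu\in F$. Choose $u,v\in k^\times$ such that $\gamma_+,\gamma_-,u,v$ are independent modulo $K^{\times2}$. Let $(\gamma_1,\dots,\gamma_4)$ be given by the table, in which $12$ stands for $\{1,2\}$, and so on.
\[
\begin{array}{c|c|c|c}
A&(\gamma_1,\gamma_2,\gamma_3,\gamma_4)&R&\kappa\\ \hline
0&(1,1,1,1)&0&0\\
\ZZ/2&(\nu,\nu,1,1)&\langle12\rangle&0\\
(\ZZ/2)^2&(\nu,\nu,u,v)&\langle12\rangle&\ne0\\
(\ZZ/2)^3&(\nu,\nu,u,u)&\langle12,34\rangle&\ne0\\
(\ZZ/2)^4&(\nu,\nu,\nu,\nu)&\langle12,23,34\rangle&\ne0\\
\ZZ/4&(\gamma_+,\gamma_-,\nu,u)&\langle123\rangle&\ne0\\
\ZZ/4\oplus\ZZ/2&(\gamma_+,\gamma_-,\nu,\nu)&\langle123,124\rangle&\ne0
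\end{array}
\]
Choose equal square roots for equal entries. Let $\pi_g$ be the transposition $(12)$ if $\epsilon(g)=-1$, and the identity otherwise. Define
\[
\rho(g)e_j=\pm e_{\pi_g(j)}\quad\text{when}\quad g\sqrt{\gamma_j}=\pm\sqrt{\gamma_{\pi_g(j)}}.
\]
Sign changes lie in $W_0$. Hence $\sgn\circ\rho=\epsilon$, and the image lies in $W_0$ if $\epsilon=1$.

An index $j$ is twisted exactly when $\gamma_j\ne1$. A stable set $\Sigma$ of twisted indices lies in $R$ exactly when $\prod_{j\in\Sigma}\sqrt{\gamma_j}\in k$. This gives the third column; in the fifth row we use $\epsilon=1$. Lemma~\ref{lem:signed} gives the fourth column and $H^1(k,P)\simeq A$.

In the second to fifth rows, $G_F$ fixes $x_{12}$, because $\sqrt\nu\in F$. If $\alpha\ne0$, we choose the isomorphism of $\FF_2$-vector spaces so that $\alpha=[x_{12}]$. In the last two rows, $G_F$ fixes $\sqrt{\gamma_+}+\sqrt{\gamma_-}$ and $\sqrt\nu$. It therefore fixes $e_1+e_2$ and $e_3$, and also $e_4$ in the last row. So it fixes $x_\Sigma$ for each displayed generator $\Sigma$ of $R$, and these classes $[x_\Sigma]$ generate $H^1(k,P)$. In every case $\alpha|_F=0$, and \eqref{eq:projection} applies.

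\smallskip\noindent\emph{The $3$-groups.}
Take $F$ from Lemma~\ref{lem:norms}(1). If $3\mid N$, then $J[3]\subset J(k)$, so $\epsilon$ is the character of $\sqrt{-3}$. In this case we require $\zeta\in\Nm_{F/k}J(F)$.

For $A=(\ZZ/3)^2$ the extension $F/k$ is cyclic. Let $\rho$ send a generator of $\Gal(F/k)$ to $\tau=(123)\sigma$. This element has order $3$ and no nonzero fixed vector. Thus $P$ is free of rank $2$ over $\ZZ[\zeta_3]$, and $H^1(k,P)=P/(1-\tau)P\simeq(\ZZ/3)^2$.

For $A=\ZZ/3$, let $\rho_1:G_k\to\mathfrak S_3$ be the action on the embeddings of $F$. Let $\rho_2:G_k\to\langle\sigma\rangle$ cut out a cyclic cubic extension different from $F$. Then $\rho=\rho_1\rho_2$ has sign $\epsilon$ and image $G=\rho_1(G_k)\times\langle\sigma\rangle$, and $P^G=0$. An element of $(P/3P)^G$ has equal first three coordinates. It is isotropic by Lemma~\ref{lem:three}, so its last coordinate vanishes. Conversely, $(1,1,1,0)$ is fixed modulo $3$ by $\mathfrak S_3$ and by the reflections in $e_4$ and $h$. Hence $H^1(k,P)\simeq\ZZ/3$, by \eqref{eq:ptorsion} and Proposition~\ref{prop:nine}.

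In both cases a Sylow $3$-subgroup of $\rho(G_F)$ lies in $\langle\sigma\rangle$, and so fixes a root. Thus $\alpha|_F=0$ by Lemma~\ref{lem:three}. If $3\mid N$ we conclude by \eqref{eq:projection}. Otherwise $\alpha\cup\zeta$ is killed by the coprime integers $3$ and $N$.
\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Let $U$ be a triangle surface. The order $N$ is finite by Corollary~\ref{cor:matrix}. By Theorem~\ref{thm:cycle}, $g(\zeta_N)=\zeta_N^{\epsilon(g)}$ for all $g\in G_k$. So $\zeta_N+\zeta_N^{-1}\in k$, and $\zeta_N\in k$ if $\epsilon=1$. With Proposition~\ref{prop:nine}, this shows that all the stated conditions are necessary.

Conversely, let $A\subset B$ satisfy (1)--(3). Choose $\beta\in B$ generating $B/A$, and put $\alpha=N\beta\in A$ and $\zeta=\zeta_N$. Let $\epsilon$ be the character of $k(\zeta)/k$, an extension of degree at most $2$. Then $\zeta\in J(k)$. Choose $\rho$ by Proposition~\ref{prop:action}, let $L$ be the field that it cuts out, and write $\alpha=[x]$. Since $\alpha\cup\zeta=0$, there is $\psi_0\in S(\kbar)$ with
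\[
{}^g\psi_0/\psi_0=\zeta^{gx-x}\qquad(g\in G_k).
\]
In particular $\psi_0\in S(L)=\Hom(\Lambda,L^\times)$ and $\psi_0^N\in S(k)$.

We now modify $\psi_0$ to make the surface smooth and to exclude further transcendental classes. Choose a prime $\mathfrak P$ of $L$, above a completely split prime of $k$, at which the values of $\psi_0$ are units. Choose $\varpi\in L^\times$ with valuation $1$ at $\mathfrak P$ and $0$ at its other conjugates. The vector $p=(5,1,1,1)\in P$ maps $\Lambda$ onto $\ZZ$ and vanishes on no short root. Put
\[
\psi=\psi_0\prod_{g\in\Gal(L/k)}{}^g(\varpi^p),\qquad\phi=\psi^N\in S(k).
\]
The product lies in $S(k)$, so $\psi$ satisfies \eqref{eq:criterion}. Only the factor with $g=1$ contributes to the valuation at $\mathfrak P$, so
\begin{equation}\label{eq:valuation}
v_{\mathfrak P}(\phi(\lambda))=Np(\lambda)\qquad(\lambda\in\Lambda).
\end{equation}
Hence $\phi(\lambda)\ne1$ for every short root, and Proposition~\ref{prop:torelli} gives a triangle surface $U$ with algebraic part $A$.

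Let $N'$ be the order of its transcendental part. Theorem~\ref{thm:cycle} gives $N\mid N'$. Corollary~\ref{cor:matrix} gives $\phi(\Lambda)\subset L^{\times N'}$, so $N'\mid N$ by \eqref{eq:valuation}. Therefore
\[
\Br(U)/\Br_0(U)\simeq(A\oplus\ZZ\beta)/\langle N\beta-\alpha\rangle=B,
\]
compatibly with $A$. If $A$ is a $2$-group and $\zeta\in k$, we take $\rho$ with image in $W_0$, and then $U$ is split.
\end{proof}

\section{Consequences and examples}\label{sec:examples}

\subsection{The rational numbers}

\begin{proof}[Proof of Corollary~\ref{cor:Q}]
For $k=\QQ$, Theorem~\ref{thm:classification} allows $N\in\{1,2,3,4,6\}$, with $N\le2$ if $A$ is $(\ZZ/2)^4$ or $(\ZZ/3)^2$. Call the other six $2$-groups in \eqref{eq:nine} \emph{small}. They are the abelian groups of order dividing $8$ other than $\ZZ/8$. The $3$-primary part of $B$ has order $1$, $3$ or $9$. Let $C$ be the $2$-primary part.

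Suppose the $3$-part has order $9$. Then either $A\simeq\ZZ/3$ and $N\in\{3,6\}$, or $A\simeq(\ZZ/3)^2$ and $N\le2$. This gives exactly the four groups in (3).

Suppose it has order $3$. If $A\simeq\ZZ/3$, then $\#C\le4$. Otherwise $N\in\{3,6\}$, and the groups $C$ which occur are those having a small subgroup of index at most $2$. These are the abelian groups of order dividing $16$ other than $\ZZ/16$. This gives the eleven groups in (2).

Finally, suppose $B=C$. Then $\#B\le32$, and $B$ is killed by $16$. The eleven groups $C$ just found occur with $N\le2$. The group $\ZZ/16$ occurs with $A=\ZZ/4$ and $N=4$. The groups
\[
\ZZ/16\oplus\ZZ/2,\quad\ZZ/8\oplus\ZZ/4,\quad\ZZ/8\oplus(\ZZ/2)^2,\quad(\ZZ/4)^2\oplus\ZZ/2
\]
occur with $A=\ZZ/4\oplus\ZZ/2$ and $N=4$, for $\alpha=(1,0),(0,1),(2,0),(0,0)$ respectively. The groups $\ZZ/4\oplus(\ZZ/2)^3$ and $(\ZZ/2)^5$ occur with $A=(\ZZ/2)^4$ and $N=2$. This gives the eighteen groups in (1).
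\end{proof}

\subsection{Explicit surfaces}

\begin{example}
Let $k=\QQ(i)$ and consider
\[
U:\quad x^2+3y^2+7z^2-xyz=21(1-4i).
\]
Here $M=1-4i$ and $M-4=(2i-1)^2$. The four square classes are those of $21,7,3,1-4i$, so $A\simeq\ZZ/4$. The element $\eta=\frac12(\sqrt M+1-2i)$ is the square of $\frac12(1+\sqrt M)$, and $\mu_8\not\subset k(\sqrt{21})$. The criterion of Tian and Wei recalled in the introduction gives $N=2$. By Theorem~\ref{thm:markoff},
\[
\Br(U)\simeq\Br(k)\oplus\ZZ/8.
\]
Over a number field with a real embedding, $\Br(U_m)/\Br(k)$ is always killed by $4$ \cite[Theorem~1.4]{TW26}.
\end{example}

\begin{example}
Let $(K,n)$ be $(\QQ(i),4)$ or $(\QQ(\sqrt{-3}),6)$. Let $\omega\in K^\times$ have norm $1$ and infinite order, for instance $(3+4i)/5$ or $(1+4\sqrt{-3})/7$. Let complex conjugation act on $\Lambda$ by exchanging $e_1$ and $e_2$. This permutes the basis $e_1,e_2,e_3,h$, so $A=0$. The values
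\[
\psi(e_1)=2,\qquad\psi(e_2)=\tfrac12,\qquad\psi(e_3)=\omega,\qquad\psi(h)=\omega^{-1}
\]
define a point of $S(\QQ)$ which sends no short root to a root of unity. By \eqref{eq:period}, the cubic surface with period $\psi^n$ is the blow-up of the points \eqref{eq:points} for
\[
(u_1,\dots,u_6)=-(2^n,\ 1,\ 2^{-n},\ 1,\ \omega^{2n},\ \omega^n).
\]
It descends to $\QQ$ through $[x_0:x_1:x_2]\mapsto[\bar x_1:\bar x_0:\bar x_2]$. Since $\#J(\QQ)_{\mathrm{tors}}=n$, Theorem~\ref{thm:cycle} gives $B\simeq\ZZ/n$. So these two triangle surfaces over $\QQ$ have transcendental parts of orders $4$ and $6$, and no nonconstant algebraic classes.
\end{example}

\end{document}
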